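\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathfrak M}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}
\title[Moduli of sheaves on Enriques and bielliptic surfaces]
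{Beauville--Bogomolov decomposition of moduli schemes of semistable sheaves on Enriques and bielliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14J60; Secondary 14D20, 14J28, 14J32}

\begin{abstract}
We study the moduli scheme $M$ of semistable sheaves on an Enriques or bielliptic surface, for a generic polarization and any multiple of a primitive Mukai vector of square at least $5$. We prove that $M$ is irreducible. On an Enriques surface, $\pi_1(M)=\ZZ/2$ and the universal cover is an irreducible Calabi--Yau variety. On a bielliptic surface, a finite \'etale cover of $M$ is the product of an abelian surface and an irreducible Calabi--Yau variety.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an Enriques surface or a bielliptic (hyperelliptic) surface over $\CC$. Fix Chern classes $(r,c_1,c_2)\in\ZZ_{>0}\times\NS(X)\times\ZZ$, and let $v$ be their Mukai vector, so that
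\[ v^2=2rc_2-(r-1)c_1^2-r^2\chi(\OO_X). \]
Write $v=mv_0$ with $m\geq1$ and $v_0$ primitive. Let $H$ be an ample divisor which is generic, that is, lies on no wall for these classes \cite[4.C]{HL}. We denote by $M$ the projective moduli scheme of $H$-semistable sheaves with Chern classes $(r,c_1,c_2)$. We prove the following.

\begin{thm}\label{thm:main}
Assume that $v_0^2\geq5$ and $M\neq\emptyset$. Then $M$ is an irreducible normal variety of dimension $v^2+1$, with canonical singularities and torsion canonical bundle. Moreover:
\begin{enumerate}
\item If $X$ is an Enriques surface, then $\pi_1(M)\simeq\ZZ/2$, and the universal cover of $M$ is an irreducible Calabi--Yau variety.
\item If $X$ is bielliptic, then $M$ has a finite \'etale cover $A\times Y$, where $A$ is an abelian surface and $Y$ is an irreducible Calabi--Yau variety.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
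In case {\rm(1)}, every quasi-\'etale cover of $M$ has degree at most two, the tangent sheaf of $M$ is strongly stable, and a desingularization of $M$ has no nonzero holomorphic $p$-form for $0<p<\dim M$.
\end{cor}

The terms are explained in Definition \ref{defn:CY}. On an Enriques surface $M$ is always non-empty in this range (see \cite{Yo}). On a bielliptic surface it is non-empty for some $c_1$ in each numerical class \cite[Thm. 1.1]{Nu}.

Yamada \cite{Ya} proved that the stable locus of $M$ has canonical singularities if $v^2\geq3\operatorname{ord}(K_X)$, and Kodaira dimension zero if it is also compact. Up to a finite cover, such a variety is a product of abelian, Calabi--Yau and symplectic varieties, and Theorem \ref{thm:main} says which factors occur. For K3 and abelian surfaces, the corresponding result for arbitrary multiples $mv_0$ is due to Perego and Rapagnetta \cite{PR}.

For our surfaces the factors were known only for certain primitive $v$. Oguiso and Schr\"oer \cite{OS} treated Hilbert schemes of points, and Sacc\`a \cite{Sa} treated sheaves on curves of primitive class on a general Enriques surface. Beckmann \cite{Be} and Nuer--Yoshioka \cite{NY} extended these results to vectors whose pull-back to the K3 cover is primitive, with $X$ general when the rank is even. The other primitive vectors are left open in \cite{NY}. For irreducibility when $v$ is primitive, see \cite{Yo} and the references there.

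On bielliptic surfaces, Piskunov \cite{Pi} found the Calabi--Yau factor when $v$ can be transformed into a vector of rank one. He asks which factors occur in the Albanese fibres for the other primitive vectors that he considers. He shows that $b_1=4$ for these, so by Theorem \ref{thm:main} the Albanese fibres are \'etale quotients of $Y$. Irreducibility on bielliptic surfaces is posed as a problem in \cite{Nu} and in \cite{Pi}, where work on it is announced.

We do not treat $v_0^2\leq4$. Some bound is necessary, since there are uniruled examples with $m=2$ and $v_0^2=1$ \cite{NY}.

The proof starts from the observation that every quasi-\'etale cover of $M$ is \'etale. The factors of $M$ are therefore unchanged by birational maps and by deformation of $X$, and we may pass to a model fibred in Jacobians. A splitting of a cover of $M$ would split a cover of the base of this fibration, and we show that this is impossible. The hardest case is that of multiples of a vector of odd rank on an Enriques surface. These cannot be transformed to rank zero, and we use spectral curves on an orbifold.

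\begin{notation}
We put $v(E)=\ch(E)\sqrt{\td X}$, taken modulo numerical equivalence, and $\langle v(E),v(F)\rangle=-\chi(E,F)$. Primitivity refers to the lattice $v(K(X))$. We write $\ext^i$ for $\dim\Ext^i$. The support of a pure one-dimensional sheaf is the divisor defined by its Fitting ideal. The moduli stack corresponding to $M$ is $\MM=[R/GL]$, where $R$ is open in a Quot scheme and $M=R/\!\!/PGL$. We denote by $M^\circ\subset M$ and $R^\circ\subset R$ the smooth open sets of stable sheaves $E$ with $\Ext^2(E,E)=0$.
\end{notation}

\section{Proof of Theorem}

In this section we also allow $r=0$. In all cases, genericity of $H$ ensures that the Jordan--H\"older factors of sheaves in $\MM$ have Mukai vectors in $\ZZ v_0$. We assume $v_0^2\geq5$ throughout.

\begin{defn}\label{defn:CY}
A finite surjective morphism of normal varieties is a {\it quasi-\'etale cover} if it is \'etale in codimension one. Let $Y$ be a normal projective variety of dimension at least two, with canonical singularities and trivial canonical bundle. It is {\it irreducible Calabi--Yau} if no quasi-\'etale cover of $Y$ has a nonzero reflexive $p$-form with $0<p<\dim Y$. It is {\it irreducible symplectic} if it has a symplectic form whose pull-back generates the algebra of reflexive forms on every quasi-\'etale cover.
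\end{defn}

\begin{fact}[\cite{Dr}, \cite{GGK}, \cite{HP}]\label{fact:BB}
A normal projective variety with canonical singularities and torsion canonical class has a quasi-\'etale cover $A\times Y_1\times\dots\times Y_s$, where $A$ is abelian and each $Y_i$ is irreducible Calabi--Yau or irreducible symplectic. The number $h^p(\OO_{Y_i})$ is the dimension of the space of reflexive $p$-forms on $Y_i$ \cite{GKP}.
\end{fact}

\begin{fact}\label{fact:Kur}
The versal deformation space of a sheaf $E$ is defined in $\Ext^1(E,E)$ by $\ext^2(E,E)$ equations, whose quadratic part is the Yoneda square. Hence $\MM$ has dimension at least $v^2$ at every point, and is l.c.i.\ where equality holds. If $E$ is polystable, the equations can be taken to be quadrics \cite{BMM}.
\end{fact}

\begin{fact}\label{fact:Yuan}
Let $\Gamma$ be an effective divisor on a smooth projective surface $Z$, with $K_Z\cdot C\leq0$ for every component $C$. The stack of pure sheaves with support $\Gamma$ and fixed Euler characteristic has dimension at most $p_a(\Gamma)-1$ \cite{Yu}. It is irreducible if $\Gamma$ is integral \cite{AIK}. If $\Gamma$ is reduced, line bundles on $\Gamma$ are dense among its simple members \cite[Thm. 2.3]{MRV}.
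\end{fact}

Yuan proves the bound for multiples of an integral curve. The general case follows by filtering a sheaf by the components of its support. Indeed, if the supports $\Gamma_1,\Gamma_2$ of two pure sheaves have no common component, then $\Hom=\Ext^2=0$ and $\ext^1=\Gamma_1\cdot\Gamma_2$. Fact \ref{fact:Yuan} also holds for twisted sheaves, since Brauer classes vanish on curves.

\begin{fact}[{\cite[Thm. 1.1]{NY}, \cite[Thm. 1.3]{Nu}}]\label{fact:wall}
The moduli spaces of objects of class $v$, for two generic Bridgeland stability conditions in the distinguished component, are birational. The birational map is induced by an autoequivalence or an anti-autoequivalence of $D^b(X)$.
\end{fact}

Such a functor respects algebraic equivalence on $K(X)$, so it matches the parts on which $c_1\in\NS(X)$ is fixed. Gieseker moduli schemes for generic $H$ occur among these spaces. Thus the birational type of $M$ does not depend on $H$. On an Enriques surface we may also, as in \cite{NY}, apply to $v$ the shift, twists by line bundles, and the reflection in $\OO_X$, all of which preserve the distinguished component.

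We first study $M$ locally. The next lemma is a slight sharpening of Yamada's estimate, and uses her eigenspace decomposition \cite{Ya}.

\begin{lem}\label{lem:stable}
Let $E$ be stable, with $v(E)^2\geq5$ and $\Ext^2(E,E)\neq0$. Then $v(E)^2$ is even, and the deformation space of $E$ is a hypersurface whose quadratic part has rank at least $4$. In particular it has rational singularities and is smooth in codimension two.
\end{lem}
\begin{proof}
By stability, $\Hom(E,E(K_X))$ is spanned by an isomorphism $\varphi$. The polarization of the quadratic part is $\tr((\varphi\alpha-\alpha\varphi)\beta)$, so its rank is that of $\alpha\mapsto\varphi\alpha-\alpha\varphi$.

Let $\pi$ be the canonical cover of $X$, with group $G$. As $\varphi^{|G|}$ is a nonzero scalar, $\pi^*E=\bigoplus_{g\in G}g^*F$, where the summands are eigensheaves of $\pi^*\varphi$ for distinct eigenvalues. Hence $\Ext^i(E,E)=\bigoplus_g\Ext^i(F,g^*F)$. For $g\neq e$ the summands with $i=0,2$ vanish, because $E$ is simple. With $w=v(F)$, the rank is therefore
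\[ \sum_{g\neq e}\ext^1(F,g^*F)=\sum_{g\neq e}\langle w,g^*w\rangle=v(E)^2-w^2. \]
The Hodge index theorem gives $\langle w,g^*w\rangle\geq w^2$, so the rank is at least $v(E)^2/2$. Now $w^2$ is even. So is $v(E)^2$: the Mukai lattice of a bielliptic surface is even, and on an Enriques surface $E$ has even rank. The rank is thus even and at least $3$.

The hypersurface is then the total space of a deformation of a three-dimensional ordinary double point. This gives the last statement.
\end{proof}

\begin{prop}\label{prop:local}
The scheme $M$ is normal of pure dimension $v^2+1$, with canonical singularities and torsion canonical bundle. Every finite \'etale cover of $M^\circ$ extends to a finite \'etale cover of $M$. In particular, quasi-\'etale covers of components of $M$ are \'etale.
\end{prop}
\begin{proof}
By Lemma \ref{lem:stable}, the stack of stable sheaves of class $m_iv_0$ has dimension $m_i^2v_0^2$. Two stable sheaves with the same reduced Hilbert polynomial have $\ext^2\leq1$. Adding one factor at a time, we find that the sheaves with Jordan--H\"older factors of classes $m_1v_0,\dots,m_kv_0$ form a substack of dimension at most
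\begin{equation}\label{eq:JH}
\sum_i m_i^2v_0^2+\sum_{i<j}(m_im_jv_0^2+1)\leq v^2-(v_0^2-1)\sum_{i<j}m_im_j .
\end{equation}
So $\MM$ is l.c.i.\ of pure dimension $v^2$, and $R\setminus R^\circ$ has codimension at least $3$. Hence $R$ and $M$ are normal, and $M\setminus M^\circ$ contains no divisor.

Next we show that $R$ has rational singularities, by a method of Budur \cite{Bu}. Suppose that the closed non-rational locus $\Sigma\subset\MM$ is not empty. Choose $E\in\Sigma$ with the least number $k$ of Jordan--H\"older factors. We may take $E$ polystable, and $k\geq2$ by Lemma \ref{lem:stable}. Put $b=\ext^2(E,E)\leq k^2$. By \eqref{eq:JH},
\[ \operatorname{codim}\Sigma\geq(v_0^2-1)\max\{k(k-1)/2,\ m-1\}. \]
This exceeds $b$, except possibly when $k=m=2$, $b=4$ and $v_0^2=5$. In that case $E=E_1^{\oplus2}$ with $E_1\simeq E_1(K_X)$, which would make $v_0^2$ even. So $\operatorname{codim}\Sigma>b$.

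By Fact \ref{fact:Kur}, the deformation space of $E$ is the germ of a complete intersection $V\subset\CC^{n+b}$ of $b$ quadrics, with $n=\dim V$. Its non-rational locus $\Sigma_V$ is a cone of dimension less than $n-b$. By \cite{Mu}, an $n$-dimensional l.c.i.\ variety has rational singularities if and only if, for every $j$, the $j$-jets based at singular points form a set of dimension less than $(j+1)n$.

We check this for $V$ by induction on $j$. It holds outside $\Sigma_V$. The $j$-jets based at the vertex form $J_{j-2}(V)\times\CC^{n+b}$, where $J_{-1}(V)$ is a point. This has dimension $jn+b$ by induction. Since $V$ is a cone, semicontinuity gives the same bound at every base point. The jets based in $\Sigma_V$ thus have dimension less than $(n-b)+(jn+b)$. So $V$ has rational singularities, a contradiction. By \cite{Bo}, $M$ also has rational singularities.

Pull back a finite \'etale cover of $M^\circ$ to $R^\circ$. By purity for local complete intersections \cite[X, 3.3 and 3.4]{SGA2}, it extends to a finite \'etale cover $\tilde R\to R$, and the action of $PGL$ extends by normality. The stabilizers $\operatorname{Aut}(E)/\CC^*$ are connected, so they act trivially on the fibres. By Luna's fundamental lemma, $\tilde R/\!\!/PGL\to M$ is \'etale.

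In particular, every torsion line bundle on $M^\circ$ extends to a torsion line bundle on $M$. This applies to $K_{M^\circ}$, which is torsion by the Grothendieck--Riemann--Roch theorem (cf.\ \cite{Ya}, \cite[8.3]{HL}). Finally, rational Gorenstein singularities are canonical.
\end{proof}

When $M$ is irreducible, the cover $N=A\times\prod_{i=1}^sY_i\to M$ given by Fact \ref{fact:BB} is therefore \'etale. We put
\[ p_M(t)=\sum_i h^i(N,\OO_N)\,t^i. \]
Any connected \'etale cover of $N$ is dominated by a product of \'etale covers of the factors, and so has the same numbers $h^i(\OO)$. Thus $p_M$ does not depend on $N$. The factors are those stated in Theorem \ref{thm:main} exactly when
\begin{equation}\label{eq:p}
p_M(t)=(1+t)^{2q}(1+t^{v^2+1-2q}),\qquad q=h^1(\OO_X).
\end{equation}
Indeed, the coefficient of $t$ determines $\dim A$, and the value at $t=1$ then leaves room for just one further factor, which is Calabi--Yau.

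Recall that on an elliptic surface there are generic polarizations $H$, called {\it suitable}, for which all sheaves in $\MM$ are semistable on the general fibre \cite[5.3]{HL}.

\begin{lem}\label{lem:reduce}
It is enough to prove Theorem \ref{thm:main} in the following cases.
\begin{itemize}
\item[(A)] $X$ is an Enriques surface without $(-2)$-curves, $r=0$, and $c_1$ is ample.
\item[(B)] $X$ is bielliptic, $H$ is suitable for the Albanese fibration $X\to T$, and $\delta=\gcd(r,c_1\cdot f)\geq2$, where $f$ is a fibre.
\item[(C)] $X$ is an Enriques surface without $(-2)$-curves, and $H$ is suitable for an elliptic pencil whose half-fibres $F_1,F_2$ are smooth. Moreover $r\geq2$, $c_1\in\{0,K_X\}$ and $c_2=rn$ with $n\geq3$.
\end{itemize}
\end{lem}
\begin{proof}
For projective varieties with canonical singularities, the fundamental group \cite{Ta} and the numbers $h^i(\OO)$ are birational invariants. So $p_M$ is also, and we may use Fact \ref{fact:wall} freely.

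Let $X$ be bielliptic, and take $H$ suitable. If $\delta=1$, then $M$ is irreducible and birational to $\Pic^0(X')\times\Hilb^{v^2/2}(X')$ for a bielliptic surface $X'$ \cite[Thm. 1.1]{Br}, and \eqref{eq:p} follows from \cite[\S3]{OS}. Otherwise we are in case (B).

Let $X$ be an Enriques surface. Deform $(X,H,c_1)$ over a smooth curve to a very general Enriques surface $X_t$, which has no $(-2)$-curves and has smooth half-fibres. The polarization stays generic, as this is a numerical condition. The relative Quot scheme is locally defined by $\ext^2(E,E)$ equations in a scheme smooth over the curve, and these form a regular sequence on the fibres. So it is flat and l.c.i., and the $M_t$ form a flat projective family.

The fibres have rational singularities. Hence the numbers $h^i(\OO)$ are constant in this family and in its \'etale covers \cite[Thm. 7.8]{KK}. In particular $M$ is irreducible if $M_t$ is. The specialization map $\pi_1(M_t)\to\pi_1(M)$ is then surjective, because $M$ is reduced. It is an isomorphism on profinite completions. Indeed, after a finite base change, an \'etale cover of the general fibre extends to a quasi-\'etale cover of the total space by Abhyankar's lemma, and this cover is \'etale by the argument of Proposition \ref{prop:local}. So the theorem for $X_t$ implies the theorem for $X$.

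It remains to reduce the rank, in the manner of \cite{Yo} and \cite{NY}. Write $v_0=(r_0,\xi,a/2)$, where $a\equiv r_0 \pmod 2$. Twisting by $D$ replaces $\xi$ by $\xi+r_0D$, and $a$ by $a+2\xi\cdot D+r_0D^2$. The reflection in $\OO_X$ exchanges $r_0$ and $a$ up to sign. Make $r_0\geq0$ minimal under these operations and the shift.

If $r_0=0$, we can make $\xi$ ample and $a\neq0$. Then generic polarizations exist, and we are in case (A).

If $r_0>0$, then $|a|\geq r_0$ for every twist. Let $e\in\Num(X)$ be primitive and isotropic. After a twist, $|\xi\cdot e|\leq r_0/2$. Twists by multiples of $e$ change $a$ by multiples of $2\xi\cdot e$, so $\xi\cdot e=0$. Such vectors $e$ span the unimodular lattice $\Num(X)$. Hence $r_0$ divides $\xi$, and we may take $\xi=0$. As $D^2$ takes every even value, $a\equiv r_0\pmod{2r_0}$, and primitivity gives $r_0=1$. Thus $v_0$ is the class of the ideal of $n=(v_0^2+1)/2\geq3$ points. For $m=1$ we apply \cite[Thm. 3.1]{OS}, and for $m\geq2$ we are in case (C).
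\end{proof}

In each case we shall show that $M$ is irreducible, and construct a surjective morphism $h:M\to P$. Here $P$ is a smooth projective variety parametrizing curves on a surface $Z$. There will be a closed subset $\Delta\subsetneq P$ such that:
\begin{itemize}
\item[(i)] a general $\Gamma\in P$ is smooth and connected, and $h^{-1}(\Gamma)$ is a finite union of torsors under $\Pic^0(\Gamma)$, which acts by tensor product;
\item[(ii)] if a prime divisor of $M$ maps onto a divisor not contained in $\Delta$, then $h$ is smooth at its general point.
\end{itemize}

\begin{lem}\label{lem:Stein}
In this situation, let $N\to B\to P$ be the Stein factorization.
\begin{itemize}
\item[(a)] The map $N\to B$ is the product of a quotient $A\to A/A_1$ and of fibrations $Y_i\to B_i$ with $\dim B_i>0$.
\item[(b)] The map $B\to P$ is \'etale over $P\setminus\Delta$.
\item[(c)] If a linear pencil through a general point of $P$ lifts to $B$, then $\dim A_1\leq h^1(\OO_Z)$.
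\end{itemize}
\end{lem}
\begin{proof}
(a) Since $H^1(\OO_{Y_i})=0$, the pull-back to $N$ of an ample bundle on $P$ is an exterior product of semiample bundles. This gives the product structure. The general fibre of $N\to B$ is an abelian variety by (i), so it cannot contain $Y_i$.

(b) Let $D\not\subset\Delta$ be a prime divisor of $P$. Each prime divisor of $B$ above $D$ is dominated by a prime divisor of $N$, along which the pull-back of $D$ is reduced by (ii). Now apply purity of the branch locus.

(c) Along the lifted pencil, the general fibres of $N\to B$ are isogenous to $\Pic^0(\Gamma)$ and have $A_1$ as a constant factor. So $H^1(\Gamma,\QQ)$ has a subspace of dimension $2\dim A_1$ on which monodromy acts trivially. The total space of the pencil is birational to $Z$, and we conclude by the global invariant cycle theorem.
\end{proof}

{\it Cases {\rm(A)} and {\rm(B)}.} In case (A), put $Z=X$ and $L=c_1$.

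In case (B), let $Z\to T$ be the relative moduli space of stable bundles of rank $r/\delta$ and degree $c_1\cdot f/\delta$ on the fibres. It is a smooth genus one fibration with the same Jacobian as $X\to T$, so $Z$ is bielliptic. The twisted universal bundle $\mathcal P$ defines an equivalence
\[ E\mapsto\hat E=R\mathrm{pr}_{Z*}(\mathcal P^\vee\otimes\mathrm{pr}_X^*E)[1] \]
from $D^b(X)$ to a twisted derived category of $Z$ (\cite{Br}, \cite{Ca}). If $E$ is torsion free and semistable on the general fibre, then $\hat E$ is locally a generically exact two-term complex of bundles. So $\hat E$ is a pure one-dimensional twisted sheaf. The class $L\in\NS(Z)$ of its support depends only on the class of $E$ modulo algebraic equivalence. It satisfies $L^2=v^2$ and has degree $\delta$ on the fibres.

In both cases $L$ is ample, and $\MM$ is an open substack of a stack of pure, possibly twisted, sheaves on $Z$. Let $P$ be the space of effective divisors of class $L$, and let $h:M\to P$ be the support map. By Riemann--Roch and Kodaira vanishing, $\dim P=L^2/2$. It is a projective space in case (A), and a projective bundle over an elliptic curve in case (B).

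\begin{lem}\label{lem:curves}
The general curve in $P$ is integral, and the non-reduced curves have codimension at least two.
\end{lem}
\begin{proof}
An integral curve $C\subset Z$ is either ample or the support of a fibre of an elliptic fibration. Put $e(C)=1$ if $C$ is a whole fibre, and $e(C)=0$ otherwise. Then $C$ moves in a family of dimension at most $C^2/2+e(C)$. Every elliptic fibration of $Z$ over $\PP^1$ has multiple fibres, and $\delta\geq2$. So $L\cdot C\geq2$ if $e(C)=1$, and whole fibres of different fibrations have intersection number at least two.

Consider curves $C_1+\dots+C_k\in P$ with $k\geq2$ and $C_i$ integral. Put $\gamma_i=C_i\cdot(L-C_i)/2-e(C_i)$. These curves depend on at most
\[ \sum_i(C_i^2/2+e(C_i))=\dim P-\sum_i\gamma_i \]
parameters. We have $\gamma_i\geq0$, with equality only if $C_i$ is a whole fibre and $L\cdot C_i=2$. If equality held for all $i$, we would have $k=2$ and $L^2=4$. So the integer $\sum\gamma_i$ is positive, which proves the first claim.

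Suppose that $C_1=C_2$. If this curve moves, its parameters were counted twice, and the codimension is at least two. If it is rigid, then $C_1^2=0$ and $\gamma_1+\gamma_2=L\cdot C_1$. The equality $\sum\gamma_i=1$ would then force $L\cdot C_1=1$ and $\gamma_i=0$ for $i\geq3$. Exactly one other component, say $C_3$, would meet $C_1$. Since $L\cdot C_3=2$, there could be no further components, and again $L^2=4$.
\end{proof}

\begin{prop}\label{prop:AB}
In cases {\rm(A)} and {\rm(B)}, $M$ is irreducible and satisfies \eqref{eq:p}.
\end{prop}
\begin{proof}
By Fact \ref{fact:Yuan}, the fibres of $\MM\to P$ have dimension at most $L^2/2$. Each component of $\MM$ has dimension $L^2$, so it dominates $P$. The fibre over a general curve is irreducible, and hence so is $M$.

A sheaf of $\MM$ lying over an integral curve is stable, since Jordan--H\"older factors would decompose the support. So the general fibre of $h$ is a complete open subset of a compactified Jacobian, that is, all of it. If the general curve were singular, $M$ would be uniruled, contrary to Proposition \ref{prop:local}. This proves (i).

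Take $\Delta=\emptyset$. The general point of a divisor as in (ii) is stable, and lies over a reduced curve $\Gamma$ by Lemma \ref{lem:curves}. For reasons of dimension it is a general point of a component of the fibre. It is therefore a twisted line bundle on $\Gamma$, by Fact \ref{fact:Yuan}. As $H^2(\OO_\Gamma)=0$, it extends along all deformations of $\Gamma$. This proves (ii).

Now apply Lemma \ref{lem:Stein}. In case (A), $B=P$ is a projective space. So $s=1$ and $A=A_1$, and $A_1=0$ by (c).

In case (B), $B$ is a projective bundle over an elliptic curve. Since $H^1(\OO_{B_i})=0$, this curve is $A/A_1$, and $\prod B_i$ is a projective space. Hence $s=1$, and $\dim A_1\leq1$ by (c). The action of $\Pic^0(T)$ on $M$ gives a nonzero vector field tangent to the fibres of $h$. It lifts to $N$, and $Y_1$ has no nonzero vector field. So $\dim A_1=1$ and $\dim A=2$.

In both cases $v^2$ is even, so $Y_1$ has odd dimension and is Calabi--Yau.
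\end{proof}

The same proof, with $Z=X$, applies to sheaves of rank zero on a bielliptic surface with $c_1\cdot f\geq2$. These include the rank zero classes in the main results of \cite{Pi}.

\medskip
{\it Case {\rm(C)}.} We use a form of the spectral curve construction (cf.\ \cite[Ch. VII]{FM}). Let $\pi:S\to X$ be the K3 cover and $\iota$ its involution. The pencil induces a genus one fibration of $S$ with integral fibres. The involution $\iota$ acts non-trivially on the base, and by translation on the two fibres $\pi^{-1}(F_i)$.

Let $S'$ be the Jacobian of this fibration. The induced involution of $S'$ fixes two fibres pointwise, so $Z=S'/\iota$ is smooth. It is a rational elliptic surface with integral fibres $f$ and a section $\sigma$, and $K_Z=-f$, $\sigma^2=-1$. The map $S'\to Z$ is branched along the two fibres $f_i=\Pic^0(\pi^{-1}F_i)$.

The twisted Fourier--Mukai equivalence between $S$ and $S'$ \cite{Ca} is $\iota$-equivariant, because $\iota$ acts on the moduli stack of sheaves on the fibres and on its universal sheaf. A sheaf $E$ on $X$ thus has a twisted transform $\hat E$ on the orbifold $\mathcal Z=[S'/\iota]$.

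Call a torsion-free sheaf $E$ of rank $r$ on $X$ {\it good} if $\det E\in\ZZ F_1+\ZZ F_2$ and the restrictions $E|_{F_i}$ are locally free and semistable. Note that $K_X=F_1-F_2$. For good $E$, the transform $\hat E$ is a pure one-dimensional sheaf, as in case (B). Its support contains neither fixed fibre, so it is the pull-back of a divisor $\Gamma\subset Z$, the {\it spectral curve} of $E$. On a general fibre, $\Gamma$ consists of $r$ points with sum zero. Also $\Gamma^2=v(E)^2$. Hence $\Gamma\in|r\sigma+c_2(E)f|$.

Put $c=rn$ and $P=|r\sigma+cf|$. The direct image of $\OO(r\sigma)$ on $\PP^1$ is $\OO\oplus\OO(-2)\oplus\dots\oplus\OO(-r)$. So for $j\geq r$, the bundle $\OO(r\sigma+jf)$ is globally generated and has $H^1=0$. For $\Gamma\in P$ we get
\begin{equation}\label{eq:dimP}
\dim P=\frac{v^2+r}2,\qquad p_a(\Gamma)-1=\frac{v^2-r}2 .
\end{equation}
Let $\Delta_i\subset P$ be the divisor of curves not transversal to $f_i$, and let $\Delta=\Delta_1\cup\Delta_2$. A non-reduced curve lies in $\Delta_1\cap\Delta_2$ or contains a double fibre. So the non-reduced curves have codimension at least two.

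Let $\Gamma$ be any curve containing neither $f_i$, and let $\mathcal C$ be its preimage in $\mathcal Z$. Then $H^2(\mathcal C,\mathbb G_m)=0$. This follows from the Leray spectral sequence for $\mathcal C\to\Gamma$, which is an isomorphism outside a finite set, because $H^2(\Gamma,\mathbb G_m)=0$ and $H^2(\ZZ/2,\CC^*)=0$. So the twist can be trivialized on $\mathcal C$. Taking invariant and anti-invariant parts, we see that a pure sheaf with support $\mathcal C$ amounts to a pair
\begin{equation}\label{eq:parabolic}
G(-f_1-f_2)\subset G'\subset G,
\end{equation}
where $G$ is a pure sheaf on $Z$ with support $\Gamma$. If $\Gamma$ is transversal to $f_1+f_2$, there are finitely many $G'$ for each $G$, and the pair has the same endomorphisms as $G$.

\begin{prop}\label{prop:good}
The general member of every component of $\MM$ is good, and its spectral curve is not in $\Delta$.
\end{prop}

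The proof is a dimension count, which we postpone to the end of the paper.

Let $\Theta_i\simeq\PP^{r-1}$ be the space of unordered $r$-tuples in $\Pic^0(F_i)$ with product $\OO_X(c_1)|_{F_i}$. The isogeny $\Pic^0(F_i)\to f_i$ has degree two, and gives a finite map from $\Theta_i$ to the linear system $|\OO_{f_i}(r\sigma)|$. Let $W$ be the variety of triples $(\Gamma,\theta_1,\theta_2)$, where $\Gamma\in P$ is reduced and contains neither $f_i$, and $\theta_i\in\Theta_i$ maps to $\Gamma\cap f_i$. Restriction of sections to $f_1+f_2$ is surjective. So $W\to\Theta_1\times\Theta_2$ is smooth with irreducible fibres, and $W$ is smooth and irreducible.

\begin{prop}\label{prop:C}
In case {\rm(C)}, $M$ is irreducible and satisfies \eqref{eq:p}.
\end{prop}
\begin{proof}
By \eqref{eq:parabolic} and Fact \ref{fact:Yuan}, the good sheaves with a given spectral curve $\Gamma\notin\Delta$ have dimension at most $p_a(\Gamma)-1$. By Proposition \ref{prop:good} and \eqref{eq:dimP}, every component of $\MM$ dominates $P$. The Jordan--H\"older factors of the $E|_{F_i}$ lift this map to $W$, and every component dominates $W$.

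Let $\Gamma\notin\Delta$ be smooth. The good sheaves with spectral curve $\Gamma$ correspond to the twisted line bundles on $\mathcal C$. For such a sheaf, $E|_{F_i}$ is a sum of $r$ line bundles $\eta_x$, one for each orbifold point $x$ of $\mathcal C$ on $f_i$. Twisting $\hat E$ by $\OO(-x)$ replaces $E$ by the kernel of $E\to\eta_x$. This changes $\eta_x$ to $\eta_x(-F_i)\not\simeq\eta_x$, keeps the other summands, and subtracts $F_i$ from $\det E$.

The orbifold points generate $\Pic(\mathcal C)/\Pic^0(\Gamma)$. If twisting by $\sum a_xx$ preserves $\theta_1,\theta_2$, then all $a_x$ are even. If it also preserves the determinant, then $\sum a_x=0$, and the twist lies in $\Pic^0(\Gamma)$. So the general fibre over $W$ is an open subset of a single $\Pic^0(\Gamma)$-torsor, and $M$ is irreducible.

The support of the transform of $\pi^*E$ defines a morphism from $M$ to a linear system on $S'$. This system contains $P$ as a linear subspace, and good sheaves are dense, so we obtain $h:M\to P$. If $E$ is not good, then $h(E)$ contains $f_1$ or $f_2$. The general curve in $P$ is smooth and connected by Bertini's theorem. Conditions (i) and (ii) now follow as in Proposition \ref{prop:AB}, with Fact \ref{fact:Yuan} applied to the sheaf $G$ in \eqref{eq:parabolic}.

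Choose $o\in P$ containing $f_1+f_2$. Then $\Delta$ is a cone with vertex $o$. Let $\CC^*$ act on $P$ by homotheties, fixing $o$ and each point of a hyperplane $\Pi\not\ni o$. The action preserves $P\setminus\Delta$ and has fixed points there. So it lifts to the \'etale cover of $P\setminus\Delta$ given by Lemma \ref{lem:Stein}(b), and then to $B$ by normality. On $B$ it has an isolated fixed point above $o$, and a divisor of fixed points above $\Pi$.

It follows that $B$ is not an abelian variety. Nor is it a product of two varieties of positive dimension. Indeed, a connected group acts factorwise on a product of projective varieties. The isolated fixed point would make both actions non-trivial, and the fixed locus would have codimension at least two. By Lemma \ref{lem:Stein}(a), $s=1$ and $A=A_1$.

A general line through $o$ meets $\Delta$ only at $o$. It lifts to $B$, since the affine line is simply connected. As $Z$ is rational, Lemma \ref{lem:Stein}(c) gives $A=0$. Finally, the base of a non-trivial fibration of an irreducible symplectic variety has half the dimension \cite{Sc}. But $r\geq2$, so \eqref{eq:dimP} gives $\frac12\dim Y_1<\dim B<\dim Y_1$. Hence $Y_1$ is Calabi--Yau.
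\end{proof}

We compute the fundamental group with vanishing cycles, as Sacc\`a \cite{Sa} did for primitive curve classes.

\begin{lem}\label{lem:pi1}
In cases {\rm(A)} and {\rm(C)}, $\pi_1(M)\simeq\ZZ/2$.
\end{lem}
\begin{proof}
In case (A), let $W\subset P$ be the set of reduced curves. It is simply connected by Lemma \ref{lem:curves}. In case (C), the map $\Theta_i\to|\OO_{f_i}(r\sigma)|$ pulls $\OO(1)$ back to $\OO(2)$. So, up to codimension two, $W$ is an affine bundle over the $\CC^*$-bundle of $\OO(2,-2)$ on $\Theta_1\times\Theta_2$. Thus $\pi_1(W)=\ZZ/2$.

The map $M\dashrightarrow W$ has a rational section on an \'etale neighbourhood of each point of $W$. To see this, choose a twisted line bundle and a general point on the corresponding curve, and extend both to such a neighbourhood. In case (A), we correct the degree by twisting with a multiple of the chosen point. In case (C), we first twist, over the function field, by those orbifold points at which $\eta_x$ differs from the prescribed member of $\theta_i$. The determinant is then correct up to a multiple of $2F_1$, and we correct it with the chosen point.

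Apply \cite[Lemma 1.5]{No} to a smooth model of $M$ which is proper over $W$. It shows that $\pi_1(M)$ is an extension of a quotient of $\pi_1(W)$ by the image of $\pi_1(\Pic^0(\Gamma))$. The latter is the image of $\pi_1(\Gamma)$ under an Abel--Jacobi map.

Take a general pencil in $P$ and resolve its base points. We get a fibration $\tilde Z\to\PP^1$ with a section. The map $W\to P$ is \'etale above its singular members: in case (C), a general member of $\Delta_i$ is smooth, because $|r\sigma+(c-2)f|$ has no base points. Consider a small disc about a singular member, and any sheet of $W$ over it. A local section and the Abel--Jacobi map give a meromorphic map to $M$ from the part of $\tilde Z$ over the disc, defined outside a finite set. So the loops in $\Gamma$ which are contractible in this part die in $\pi_1(M)$.

By van Kampen's theorem, these loops normally generate the kernel of $\pi_1(\Gamma)\to\pi_1(\tilde Z)=\pi_1(Z)$. The group $\pi_1(Z)$ is $\ZZ/2$ in case (A) and trivial in case (C). In both cases $|\pi_1(M)|\leq2$.

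For the other inequality, consider the line bundle $\lambda$ with fibres
\[ \det R\Gamma(E(K_X))\otimes\det R\Gamma(E)^{-1}. \]
It is torsion on $M^\circ$ by Grothendieck--Riemann--Roch. So it extends to a torsion line bundle on $M$, whose pull-back to $R$ is given by the same formula. In case (A), its restriction to a general fibre corresponds to $K_X|_\Gamma\in\Pic^0(\Gamma)$, which is non-trivial because $\Gamma$ is ample. In case (C), take a direct sum of $r$ ideals of $n$ points, with the last one twisted by $\OO_X(c_1)$, and let one point of the first ideal move. This maps the complement of a finite set in $X$ to $M$, and $\lambda$ pulls back to $K_X$. So $\lambda$ is non-trivial, and $\pi_1(M)\neq1$.
\end{proof}

Theorem \ref{thm:main} now follows from Lemmas \ref{lem:reduce} and \ref{lem:pi1} together with Propositions \ref{prop:local}, \ref{prop:AB} and \ref{prop:C}. Corollary \ref{cor:main} follows from the theorem and Proposition \ref{prop:local}, since irreducible Calabi--Yau varieties have strongly stable tangent sheaf (\cite{GKP}, \cite{GGK}).

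\medskip
{\it Proof of Proposition \ref{prop:good}.}
Every component of $\MM$ has dimension $v^2$. We show that the excluded sheaves form substacks of smaller dimension.

First consider good sheaves. Let $G$ be as in \eqref{eq:parabolic}, and write
\[ G|_{f_i}=\bigoplus_{j\geq1}\OO_{D_{ij}},\qquad D_{i1}\geq D_{i2}\geq\cdots,\qquad\sum_jD_{ij}=\Gamma\cap f_i . \]
Put $\nu=\sum_{i,j}(j-1)\deg D_{ij}$. The choices of $G'$ are the subsheaves of $G|_{f_1+f_2}$, and they form a set of dimension at most $\nu$. Indeed, every subsheaf belongs to a composition series, and the complete flags fixed by a nilpotent matrix with Jordan blocks $l_1\geq l_2\geq\cdots$ form a variety of dimension $\sum(j-1)l_j$.

Near a point of $f_i=\{y=0\}$, the sheaf $G$ is presented by a square matrix which is congruent to $\operatorname{diag}(x^{l_j})$ modulo $y$. So the equation of $\Gamma$ lies in $\prod_j(y,x^{l_j})$. Globally, it lies in $\mathfrak a=\prod_{i,j}I_{D_{ij}}$, where the ideals are taken in $\OO_Z$. Let $\nu(\Gamma)$ be the largest value of $\nu$ among all chains $(D_{ij})$ for which this holds. By Fact \ref{fact:Yuan}, the good sheaves with spectral curve $\Gamma$ have dimension at most
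\begin{equation}\label{eq:fibre}
p_a(\Gamma)-1+\nu(\Gamma).
\end{equation}

Fix the $D_{ij}$. Filter $H^0(\OO(r\sigma+cf))$ by the order of vanishing along $f_1$ up to $r$, and then along $f_2$ up to $r$. Since $c-2r\geq r$, each of the first $2r$ graded pieces is the whole of $H^0(\OO_{f_i}(r\sigma))$. If a section in $\mathfrak a$ vanishes to order $k$ along $f_i$, then its leading coefficient vanishes on $\sum_{j>k}D_{ij}$. For $k=0$ this imposes $r-1$ conditions. For $k\geq1$ the divisor has degree less than $r$, so it imposes independent conditions on the elliptic curve $f_i$. Hence the sections in $\mathfrak a$ have codimension at least $2(r-1)+\nu$.

The two divisors $\Gamma\cap f_i$ depend on $2(r-1)$ parameters, and on fewer if $\Gamma\in\Delta$. They determine the $D_{ij}$ up to finitely many choices. So the curves with $\nu(\Gamma)=\nu$ have codimension at least $\nu$ in $P$, and those which also lie in $\Delta$ have codimension at least $\nu+1$. By \eqref{eq:dimP} and \eqref{eq:fibre}, the good sheaves with spectral curve in $\Delta$ have dimension at most $v^2-1$.

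We also need good sheaves with $c_2=c-k$, where $k\geq1$. Adding $k$ general fibres to their spectral curves gives curves in $P$ with the same $\nu$. So the spectral curves with given $\nu$ depend on at most $\dim P-\nu-k$ parameters. Their arithmetic genus is smaller by $rk$ than in \eqref{eq:dimP}. These sheaves therefore have dimension at most
\begin{equation}\label{eq:lower}
v^2-k-rk .
\end{equation}

Now let $E\in\MM$ be a sheaf which is not good. We enlarge it by elementary transformations, as in Langton's procedure. If it is not locally free along $F_1\cup F_2$, take the double dual there. If it is locally free there and $E|_{F_i}$ has a maximal destabilizing subbundle $U$, take the preimage of $U(F_i)$ in $E(F_i)$. Each step keeps $c_1\in\ZZ F_1+\ZZ F_2$ and lowers $c_2$. The sheaves remain semistable on the general fibre, so $c_2\geq0$ by Bogomolov's inequality, and the process stops. We obtain
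\[ 0\longrightarrow E\longrightarrow E^+\longrightarrow Q\longrightarrow0, \]
where $E^+$ is good, $k=\chi(Q)\geq1$ and $c_2(E^+)=c-k$.

The sheaf $Q$ is an iterated extension of zero-dimensional sheaves and of semistable bundles of positive degree on the $F_i$. Since $E^+|_{F_i}$ is semistable of degree zero,
\[ \dim\Hom(E^+,Q)=\chi(E^+,Q)=rk . \]
The stack of sheaves $Q$ supported on $F_1\cup F_2$ has dimension at most $0$. For pure one-dimensional sheaves this is Fact \ref{fact:Yuan}. For zero-dimensional sheaves it holds because those of given positive length at a fixed point have dimension $-1$ (cf.\ \cite[6.A]{HL}), and the point moves on a curve. An extension of a pure sheaf by a zero-dimensional one adds nothing, as $\chi=\ext^2=0$ for such a pair.

Together with \eqref{eq:lower}, this shows that the sheaves $E$ of each numerical type have dimension at most $v^2-k$. There are countably many types, so they cannot fill a component of $\MM$. \qed

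\end{document}
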